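\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\ov}[1]{\overline{#1}}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{theo}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}

\title{The finite type concordance invariants of virtual string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

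\begin{document}
\maketitle

\begin{abstract}
We determine all finite type concordance invariants of virtual string links, with arbitrary coefficients. They are governed by new Milnor invariants, whose longitudes record overcrossings as well as undercrossings. Two virtual string links have the same such invariants of length $\leq q$ exactly when they are related by concordances and insertions of $q$--fold commutators of pure virtual braids. The resulting quotients of the concordance group are torsion-free and nilpotent, and we compute their ranks, which have growth rate $4^q$ already for long virtual knots. This carries the theorems of Habegger--Masbaum and Colombari over to knots in thickened surfaces, and yields slice obstructions strictly stronger than Chrisman's extended Milnor invariants.
\end{abstract}

\section*{Introduction}

The invariants introduced by J. Milnor in~\cite{Mil} record the longitudes of a link in the nilpotent quotients of its group. On string links, they are concordance invariants of finite type. N. Habegger and G. Masbaum proved in~\cite{HM} that every rational finite type concordance invariant of classical string links comes from them. B. Colombari obtained in~\cite{Col} an integral and diagrammatical version of this statement for welded string links: the Milnor invariants of length $\leq q$ classify them up to $w_q$--concordance, a relation defined by the arrow calculus of~\cite{MY}. \\

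Welded objects are a quotient of virtual ones, and we solve here the same problem before passing to the quotient. Virtual concordance is the concordance of links in thickened surfaces~\cite{CKS,Tur}, and the Wirtinger group misses much of it. Milnor invariants vanish on long virtual knots, whereas the concordance group of these knots contains the classical one~\cite{BN} and is not abelian. This last fact was proved by M. Chrisman in~\cite{Chr}, using the \emph{extended Milnor invariants} of a group with one additional generator. As far as we know, no description of all finite type concordance invariants was available, even for long knots. Throughout, finite type is meant in the sense of M. Goussarov, M. Polyak and O. Viro~\cite{GPV}. \\

Our main tool is a coloring of diagrams by a group which is the product of two subgroups. Overcrossings act through one subgroup and undercrossings through the other. The universal pronilpotent coloring of this kind gives longitudes, whose coordinates we call \emph{two-sided Milnor invariants}. On the diagrammatical side, a \emph{$v_q$--move} inserts anywhere in a diagram a pure virtual braid from the $q^{th}$ term of the lower central series. These moves and concordance generate \emph{$v_q$--concordance}.

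\begin{mainthm}\label{T1}
For two virtual string links and $q\geq1$, the following conditions are equivalent:
\begin{enumerate}
\item they are $v_q$--concordant;
\item their two-sided Milnor invariants of length $\leq q$ agree;
\item their finite type concordance invariants of degree $<q$, with values in any abelian group, agree.
\end{enumerate}
\end{mainthm}

We also determine which values occur. Let $G$ be the concordance group of $n$--component virtual string links, and $G_q$ the subgroup of those which are $v_q$--concordant to the trivial one. We write $\mathrm{M}$ for the M\"obius function.

\begin{mainthm}\label{T2}
The groups $G=G_1\supset G_2\supset\cdots$ form a central series, and $G_q/G_{q+1}$ is free abelian. Its rank is $\rho_1=n(n-1)$ for $q=1$, and for $q\geq2$ it is
$$\rho_q=\frac nq\sum_{d\mid q}\mathrm{M}(q/d)\binom{2d}{d}n^d-\frac{n^{q+1}}{q+1}\binom{2q}{q}.$$
\end{mainthm}

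This is the virtual counterpart of K. Orr's count of classical Milnor invariants~\cite{Orr}. For long virtual knots the ranks are $0,0,1,2,8,18,61,170,\ldots$, and $\rho_q\sim4^q/(\sqrt\pi\,q^{5/2})$. In comparison, the extended longitude of~\cite{Chr} lies in a free group of rank two, so it detects a group of rank at most $2^q/q$ in degree $q$. \\

The next result describes the finite type concordance invariants themselves. An invariant of length $k+1$ is given weight $k$.

\begin{mainthm}\label{T3}
The rational finite type concordance invariants of degree $<q$ of virtual string links are exactly the polynomials of weight $<q$ in the two-sided Milnor invariants. The universal concordance invariant of degree $<q$ takes its values in a free abelian group, whose rank is the sum of the coefficients of $1,t,\ldots,t^{q-1}$ in $\prod_{k\geq1}(1-t^k)^{-\rho_k}$.
\end{mainthm}

In particular every such invariant modulo an integer lifts to $\ZZ$. This is to be compared to the classical theory, where the Arf invariant and further $2$--torsion appear~\cite{CST}. On classical objects, the new invariants reduce to the old ones:

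\begin{maincor}\label{C1}
Two classical string links are $v_q$--concordant if and only if their ordinary Milnor invariants of length $\leq q$ agree.
\end{maincor}

For closed links, we do not give a full classification, but we detect the unlink.

\begin{maincor}\label{C2}
The closure of a virtual string link $T$ is $v_q$--concordant to the unlink if and only if the two-sided Milnor invariants of length $\leq q$ of $T$ vanish.
\end{maincor}

\begin{maincor}\label{C3}
There is a virtual knot whose extended Milnor invariants all vanish, as do those of its mirror image, and which is not concordant to any almost classical knot. In particular it is not slice.
\end{maincor}

Several ingredients come from earlier work. The coloring rule is the Yang--Baxter map of a factorized group~\cite{WX,LYZ}, and its relation with Wirtinger colorings of planar diagrams is due to R. Kashaev and N. Reshetikhin~\cite{KR}. The $v_q$--moves are modeled on those of T. Stanford~\cite{Sta}. Our proof of concordance invariance follows the idea of the cut-diagrams of~\cite{AMY}, and Lemma~\ref{mirror} is a form of V. Turaev's deletion of symmetric factors~\cite{TurW}. The alternating trees of Section~\ref{Sec22} play the role of the ascending presentations of~\cite{Col}. They are related to over-then-under tangles~\cite{BDV} and to normal ordering for Lie bialgebras~\cite{Enr}. \\

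The paper has three sections. Section~\ref{Sec1} introduces the algebraic and diagrammatical objects. In Section~\ref{Sec2} we construct the invariants, reduce string links to a normal form, and prove the three theorems and Corollary~\ref{C1}. Section~\ref{Sec3} deals with closed links and ends with the example behind Corollary~\ref{C3}.

\section{Notations and settings}\label{Sec1}

\subsection{Algebraic notions}

In a group, we write $x^y:=y^{-1}xy$ and $[x,y]:=x^{-1}y^{-1}xy$, and $\G_q$ denotes the $q^{th}$ term of the lower central series.

\begin{de}
A group $E$ is \emph{factorized} if it is given two subgroups $E_\pm$ such that every $x\in E$ is uniquely a product $x_+x_-$ with $x_\pm\in E_\pm$. A Lie algebra $\fd$ over $\QQ$ is \emph{factorized} if it is given two subalgebras $\fd^\pm$ such that every $x\in\fd$ is uniquely a sum $x^++x^-$ with $x^\pm\in\fd^\pm$. Morphisms and derivations of factorized Lie algebras are required to commute with $x\mapsto x^\pm$.
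\end{de}

Let $I$ be a finite set. We define two sets $B^+$ and $B^-$ recursively: the elements of $B^\eps$ are the symbols $\gp{i;a_1,\ldots,a_m}^\eps$ with $i\in I$, $m\geq0$ and $a_1,\ldots,a_m\in B^{-\eps}$. Such a symbol is a planar rooted tree, with vertices labeled by $I$ and carrying alternating signs. Its \emph{degree} is its number of vertices. For $a\in B^{-\eps}$ we set
$$a\cdot\gp{i;a_1,\ldots,a_m}^\eps:=\gp{i;a,a_1,\ldots,a_m}^\eps.$$
Let $\fL=\fL(I)=\bigoplus_{k\geq1}\fL_k$ be the graded Lie algebra over $\QQ$ with generators $B^+\sqcup B^-$ and relations
$$[a,c]=a\cdot c-c\cdot a\qquad(a\in B^+,\ c\in B^-).$$
We set $z_i:=\gp i^++\gp i^-$.

\begin{prop}\label{free}
The subalgebras $\fL^\pm$ generated by $B^\pm$ are free on these sets, they factorize $\fL$, and
\begin{equation}\label{eqbranch}
\gp{i;a_1,\ldots,a_m}^\eps=[a_1,[a_2,\ldots[a_m,z_i]\ldots]]^\eps.
\end{equation}
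For any elements $(x_i)_{i\in I}$ of a factorized Lie algebra $\fd$, there is a unique morphism $\fL\to\fd$ sending $z_i$ to $x_i$.
\end{prop}

\begin{proof}
In the enveloping algebra, the relations replace a word $ca$, with $c\in B^-$ and $a\in B^+$, by $ac$ plus words of length one. Two such subwords never overlap. By the diamond lemma~\cite{Ber}, the products of a word in $B^+$ with a word in $B^-$ form a basis. Hence $\fL^+$ and $\fL^-$ are free and intersect trivially. The space $\QQ B^++\fL^-$ is stable under bracket with $B^-$, hence with $\fL^-$. It follows that $\fL^++\fL^-$ is stable under bracket with $B^+$, and by symmetry with $B^-$, so it is equal to $\fL$.

In any factorized Lie algebra, $[a,x]^\eps=[a,x^\eps]^\eps$ when $a$ lies in the subalgebra of sign $-\eps$. This gives~(\ref{eqbranch}) by induction. That formula prescribes the images of the generators in $\fd$, and these images satisfy the relations because $[a,c]=[a,c]^--[c,a]^+$.
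\end{proof}

Taking $\fd=\fL\otimes\QQ[s]/(s^2)$, we see that a derivation of $\fL$ can be prescribed freely on the $z_i$. For $u=(u_i)\in\fL^I$, let $\partial_u$ be the derivation with $\partial_uz_i=[z_i,u_i]$. \\

Let $D=D(I)$ be the exponential group of the degree completion of $\fL$, and $D_k$ the exponential of its part of degree $\geq k$. Solving $x=x_+x_-$ degree by degree shows that $D$ and its quotients $D/D_k$ are factorized by the exponentials of $\fL^\pm$.

\subsection{Representations of virtual links and virtual string links}

We use Gauss diagrams, as in~\cite{GPV}. A \emph{diagram} is a compact oriented $1$--manifold carrying finitely many signed arrows with distinct ends. An arrow stands for a classical crossing, with its tail on the upper strand and its head on the lower one. The arrow ends cut the manifold into \emph{arcs}. A Reidemeister move replaces, on one, two or three disjoint intervals, the arrows of one side of a planar Reidemeister move by those of the other side. \emph{Virtual links} and \emph{virtual string links} are the classes of diagrams on circles and on intervals respectively, the components being indexed by a set $I$ with $n$ elements. In a product $TT'$ of string links, each strand runs through $T$ first. \\

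For a finite set $J$, the \emph{pure virtual braid group} $P_J$ has generators $\sigma_{ij}$, for $i\neq j$ in $J$, and relations
$$\sigma_{ij}\sigma_{kl}=\sigma_{kl}\sigma_{ij},\qquad\sigma_{ij}\sigma_{ik}\sigma_{jk}=\sigma_{jk}\sigma_{ik}\sigma_{ij},$$
where distinct letters denote distinct indices. We draw $\sigma_{ij}^{\pm1}$ as an arrow of sign $\pm$ from strand $i$ to strand $j$, so that a braid defines a virtual string link. The Lie ring $\fp(J)=\bigoplus_q\fp_q(J)$, with $\fp_q(J):=\G_qP_J/\G_{q+1}P_J$, is generated by the classes $r_{ij}$ of the $\sigma_{ij}$. As in~\cite{BEER}, the relations of $P_J$ give
\begin{equation}\label{eqcybe}
[r_{ij},r_{kl}]=0,\qquad[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]=0.
\end{equation}

\begin{de}
To \emph{insert} $b\in P_J$ in a diagram is to choose disjoint intervals indexed by $J$ and free of arrow ends, called \emph{segments}, and to draw on them a word representing $b$. A \emph{$v_q$--move} is the insertion of an element of $\G_qP_J$, for some $J$, or the reverse operation.
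\end{de}

A set $C$ of $q$ arrows of a diagram $T$ defines an \emph{alternating sum of order $q$}, namely $\sum_{C'\subset C}(-1)^{|C'|}(T\setminus C')$. An invariant with values in an abelian group has \emph{degree $<q$} if it vanishes on all these sums.

\begin{lem}\label{ft}
Two diagrams related by a $v_q$--move differ, up to Reidemeister moves, by an integral combination of alternating sums of order $q$.
\end{lem}

\begin{proof}
If $b\in\G_qP_J$, then $b-1$ lies in the $q^{th}$ power of the augmentation ideal of $\ZZ P_J$. This power is spanned by the products $b_0(s_1-1)b_1\cdots(s_q-1)b_q$, where the $b_k$ are braids and the $s_k$ are generators. Inserting such a product gives an alternating sum of order $q$.
\end{proof}

\subsection{Virtual concordance}

A \emph{movie} is a finite sequence of diagrams, its \emph{frames}, in which each step is a Reidemeister move, the birth or death of a circle without arrow ends, or an oriented saddle between two intervals without arrow ends. The underlying $1$--manifolds sweep out an abstract surface, the \emph{trace}. A movie between string links (resp. links) is a \emph{concordance} if its trace consists of $n$ disks (resp. annuli), the $i^{th}$ one joining the two $i^{th}$ components. \emph{Slice} means concordant to the diagram without arrows.

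\begin{de}
\emph{$v_q$--concordance} is the equivalence relation generated by concordance and $v_q$--moves.
\end{de}

If $X$ is a diagram on intervals, let $\ov X$ be obtained by reversing the order of the arrow ends on each interval and changing all signs. For a braid word, this gives the inverse word.

\begin{lem}\label{mirror}
Place the intervals of $X$ and $\ov X$ disjointly on the trivial string link. Suppose that each interval $j$ of $X$ lies on the same strand as its copy $\ov j$, and that no two pairs $\{j,\ov j\}$ are interleaved. Then the resulting string link is slice.
\end{lem}

\begin{proof}
Pair each arrow end of $X$ with its copy in $\ov X$. No two of these pairs are interleaved, so one of them consists of adjacent points, and a saddle splits it off on a circle. We repeat this until the strands carry no arrow end. Each arrow and its copy are then alone on two circles, and cancel by a second Reidemeister move. Finally all the circles die. Since every circle split off is capped by a disk, the trace consists of disks.
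\end{proof}

In particular $T\ov T$ and $\ov TT$ are slice, so concordance classes of string links form a group $G=G(I)$. As $v_q$--concordance is compatible with products, its classes are the cosets of a normal subgroup $G_q$. Adding an arrow is a $v_1$--move, so $G_1=G$. We set $\fG_q=\fG_q(I):=G_q/G_{q+1}$.

\section{Classification of virtual string links}\label{Sec2}

We first construct the two-sided Milnor invariants and show that they are concordance invariants of finite type. We then prove that $\fG_q$ is generated by certain trees rooted at their center. The classification follows, because these trees can be read back from the longitudes.

\subsection{The two-sided Milnor invariants}\label{Sec21}

\begin{de}\label{col}
Let $E$ be a factorized group, and assign an element of $E$ to each arc of a diagram. At a positive arrow, call $x,x'$ the elements before and after the tail, and $y,y'$ those before and after the head. At a negative arrow, use the same names with ``before'' and ``after'' exchanged. The assignment is a \emph{coloring} if, at every arrow,
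\begin{equation}\label{eqcol}
y'=y^{x_-},\qquad x'=x^{y'_+}.
\end{equation}
For an arrow of sign $\eps$, the head has \emph{weight} $(x_-)^\eps$ and the tail has weight $(y'_+)^\eps$. The \emph{holonomy} of a path is the product of the weights that it meets, in order.
\end{de}

The color at the end of a path is thus the conjugate of the initial color by the holonomy. For the trivial factorization $E_+=1$, the rule~(\ref{eqcol}) is the Wirtinger relation, and we speak of \emph{Wirtinger colorings}. The next lemma is essentially in~\cite{KR}.

\begin{lem}\label{planar}
Consider a classical tangle diagram in a disk, with a marked region. Each coloring determines labels $u\in E_+$ on the regions, as follows: the marked region has label $1$, and an arc of color $x$ with label $u$ on its left has label $ux_+$ on its right. Giving this arc the new color $m=uxu^{-1}$ defines a bijection from colorings to Wirtinger colorings. The holonomy of a path is $u_0^{-1}wu_1$, where $w$ is its Wirtinger holonomy and $u_0,u_1$ are the labels on the left of its two ends.
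\end{lem}

\begin{proof}
By~(\ref{eqcol}) we have $y'_+x'E_-=xy'_+E_-=xy'E_-=x_+yE_-$, that is $y'_+x'_+=x_+y_+$. The labels are therefore consistent around each crossing. Draw a crossing with both strands pointing upwards, and let $u$ be the label on its left. For either sign, the arcs $x,y,x',y'$ have on their left the labels $u,\ ux_+,\ uy'_+,\ u$. With $m=uxu^{-1}$, we have
$$x_-=(ux_+)^{-1}\,m\,u,\qquad y'_+=u^{-1}\,(uy'_+).$$
So~(\ref{eqcol}) is equivalent to the Wirtinger relations for the new colors, and the formula for holonomies follows by telescoping.

Conversely, given a Wirtinger coloring, label the regions by cosets in $E/E_-$. Start from $E_-$ on the marked region, and multiply on the left by $m$ when crossing an arc of color $m$ from left to right. The Wirtinger relations make this consistent. Represent each coset by $u\in E_+$ and put $x=m^u$. Since $muE_-=ux_+E_-$, this inverts the construction.
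\end{proof}

The colors on the boundary of the disk determine the labels and the Wirtinger colors there. The usual invariance of Wirtinger colorings and their holonomies then gives:

\begin{cor}\label{reid}
Each coloring of one side of a Reidemeister move agrees on the boundary with a unique coloring of the other side. The holonomies of the strands are the same on both sides, except that a kink has holonomy $x^{\pm1}$, where $x$ is the color at its ends.
\end{cor}

A string link diagram $T$ has a unique coloring in $D$, or in $D/D_k$, with prescribed initial colors on the strands. Indeed, given any assignment of colors, we can compute the weights and then recompute the colors by conjugating the initial ones. If two assignments agree modulo $D_k$, the new ones agree modulo $D_{k+1}$, so this operation has a unique fixed point. The \emph{universal coloring} is the one with initial colors $e^{z_i}$. By Proposition~\ref{free}, the coloring with initial colors $x_i$ is its image under $z_i\mapsto\log x_i$.

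\begin{de}
Let $h_i(T)$ be the holonomy of the $i^{th}$ strand in the universal coloring, and $k_i$ the sum of the signs of the arrows with both ends on this strand. The \emph{$i^{th}$ longitude} is $\ell_i(T):=e^{-k_iz_i}h_i(T)\in D$. The \emph{two-sided Milnor invariants of length $k+1$} are the coordinates of the degree $k$ parts of the $\log\ell_i(T)$, in any basis of $\fL_k$.
\end{de}

The invariants of length $\leq q$ thus amount to the longitudes modulo $D_q$. If $\mathrm{lk}_{ij}$ is the sum of the signs of the arrows from strand $i$ to strand $j$, the degree one part of $\log\ell_i$ is
\begin{equation}\label{eqlk}
\sum_{j\neq i}\big(\mathrm{lk}_{ij}\,z_j^++\mathrm{lk}_{ji}\,z_j^-\big).
\end{equation}

\paragraph{Remark:}
The earlier invariants are specializations of these. Mapping $\fL$ to the free Lie algebra, factorized by $\fd^+=0$, gives the ordinary Milnor invariants. For a long knot, take instead the free Lie algebra $\fd$ on $\log m$ and $\log\omega$. Let $\fd^+=\QQ\log\omega$, and let $\fd^-$ be the kernel of the character with values $1$ on $\log m$ and $-1$ on $\log\omega$. A conjugate $x$ of $m$ has $x_+=\omega^{-1}$ and $x_-=\omega x$, so~(\ref{eqcol}) becomes
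\begin{equation}\label{eqext}
x'=\omega x\omega^{-1},\qquad y'=y^{\omega x}.
\end{equation}
These are the relations of the extended group used in~\cite{Chr}, and the longitude specializes to the extended longitude, which defines the extended Milnor invariants. \\

Let $\varphi_T$ be the automorphism of $D$ induced by $e^{z_i}\mapsto(e^{z_i})^{\ell_i(T)}$. The final colors of $T$ are the initial colors of $T'$ in $TT'$, whence
\begin{equation}\label{eqprod}
\ell_i(TT')=\ell_i(T)\,\varphi_T(\ell_i(T')).
\end{equation}
We say that $T$ has \emph{leading term} $u\in\fL_p^I$ if $\ell_i(T)\equiv e^{u_i}$ modulo $D_{p+1}$ for all $i$. In that case $\varphi_T$ acts on $\fL$ as $1+\partial_u$, plus terms raising the degree by more than $p$. By~(\ref{eqprod}), leading terms of the same degree add under products. If $T'$ has leading term $u'\in\fL_{p'}^I$, the same formula gives $\ell_i(TT')\equiv\ell_i(T'T)\exp\{u,u'\}_i$ modulo $D_{p+p'+1}$, where
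$$\{u,u'\}_i:=[u_i,u'_i]+\partial_uu'_i-\partial_{u'}u_i.$$
By Corollary~\ref{reid}, the longitudes are well defined on $P_J$. Since $bb'=b'b[b,b']$, we obtain by induction on $q$:

\begin{lem}\label{braid}
The longitudes of a braid in $\G_qP_J$ lie in $D_q$. Leading terms define additive maps $\mu:\fp_q(J)\to\fL_q(J)^J$ such that $\mu([y,y'])=\{\mu(y),\mu(y')\}$. The nonzero components of $\mu(r_{ij})$ are $\mu(r_{ij})_i=z_j^+$ and $\mu(r_{ij})_j=z_i^-$.
\end{lem}

We prove invariance in a slightly more general form, which will be needed for closed links.

\begin{prop}\label{inv}
Suppose that two string links $T$ and $T'$ are joined by a movie in which $v_q$--moves are also allowed, and whose trace is that of a concordance. Then $\ell_i(T)\equiv\ell_i(T')$ modulo $D_q$ for all $i$.
\end{prop}

\begin{proof}
Join consecutive frames by vertical edges at the endpoints of the strands, at the ends of the intervals involved in the move, and at one point of every circle that is not involved. This cuts the trace into $2$--cells of three kinds: rectangles along which nothing changes, one rectangle for each interval of a Reidemeister move or $v_q$--move, and one disk for each birth, death or saddle.

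By a coloring of the movie, we mean colorings of all frames which agree outside the moves and have initial colors $e^{z_i}$. Such a coloring gives a holonomy to each path in the $1$--skeleton, vertical edges contributing trivially. Suppose that it takes values in $D/D_k$, with $k\leq q$. By Corollary~\ref{reid} and Lemma~\ref{braid}, the holonomy around every $2$--cell is trivial, except for first Reidemeister moves. For those it is $x^{\pm1}$, where $x$ is the color of the base point.

We construct such a coloring by induction on $k$, the case $k=1$ being trivial. The group $D/D_k$ acts on $D/D_{k+1}$ by conjugation, so a lift of the color of a point can be transported along any path by its holonomy. Transport around a $2$--cell is trivial, since a lift of $x$ is fixed by $x$. As the components of the trace are simply connected, transport depends only on the ends of the path. Transporting the $e^{z_i}$ from the initial points of $T$ thus assigns an element of $D/D_{k+1}$ to each arc of each frame. This is a coloring, because~(\ref{eqcol}) only involves the weights modulo $D_k$.

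For $k=q$, the first and last frames carry their universal colorings modulo $D_q$. The boundary of the $i^{th}$ disk has holonomy $h_i(T)h_i(T')^{-1}$. It is also a product of loops, each going from the initial point of the strand to a $2$--cell, around it, and back. Each of these loops has holonomy $1$ or $e^{\pm z_i}$. Hence $\ell_i(T)\equiv e^{sz_i}\ell_i(T')$ for some integer $s$, and~(\ref{eqlk}) forces $s=0$ when $q\geq2$.
\end{proof}

In particular the longitudes are concordance invariants, and leading terms define homomorphisms $\mu:G_q/G_{q+1}\to\fL_q^I$.

\begin{prop}\label{poly}
A polynomial of weight $\leq k$ in the two-sided Milnor invariants has degree $\leq k$.
\end{prop}

\begin{proof}
Attach a variable $s_c$ to each arrow $c$, and raise the two weights of $c$ to the power $s_c$. The values $s_c=1$ and $s_c=0$ correspond to keeping and deleting $c$. Let $\mathfrak a$ be the space of Lie series whose part of degree $d$ is a polynomial of degree $\leq d-1$ in these variables, for every $d$. It is a factorized Lie algebra, and $[s_c\mathfrak a,\mathfrak a]\subset\mathfrak a$. The iteration which produces the universal coloring therefore stays in $\exp\mathfrak a$. It follows that the degree $d$ part of $\log\ell_i$ is a polynomial of degree $\leq d$ in the $s_c$. An alternating sum of order $k+1$ is a difference in $k+1$ distinct variables, so it kills polynomials of degree $\leq k$.
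\end{proof}

\subsection{Reduction to alternating trees}\label{Sec22}

The calculus of this section rests on the following \emph{exchange rule}. Suppose that a diagram contains insertions of $b\in\G_pP_J$ and $b'\in\G_{p'}P_{J'}$, and that a segment $s$ of $b$ is immediately followed by a segment $s'$ of $b'$. If we regard $s\cup s'$ as a single segment, the pair is an insertion of the braid $bb'$, on the set $J\sqcup J'$ with $s$ and $s'$ identified. After exchanging $s$ and $s'$, it is an insertion of $b'b$. So the first diagram is obtained from the second by inserting $[b,b']\in\G_{p+p'}$, up to Reidemeister moves. \\

The \emph{pattern} of an insertion in a string link is the map $f:J\to I$ giving the strand of each segment, together with the order of the segments on each strand. We write $f(b)$ for the insertion of $b$ with pattern $f$ in the trivial diagram.

\begin{lem}\label{calc}
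Let $b\in\G_qP_J$, with class $y\in\fp_q(J)$.
\begin{enumerate}
\item Inserting $b$ with pattern $f$ in $T$ gives a string link congruent to both $Tf(b)$ and $f(b)T$ modulo $G_{q+1}$. Hence $\fG_q$ is central in $G/G_{q+1}$, and is generated by the elements $f(b)$.
\item The class of $f(b)$ in $\fG_q$ depends only on $y$ and on the map $f:J\to I$, and it is additive in $y$. We denote it by $f_*y$.
\item Every map $g:I\to I'$ induces a homomorphism $\fG_q(I)\to\fG_q(I')$ sending $f_*y$ to $(gf)_*y$.
\end{enumerate}
\end{lem}

\begin{proof}
1. An arrow of $T$ is an insertion of a generator or its inverse. By the exchange rule, a segment of $b$ slides across an arrow end of $T$ at the cost of a $v_{q+1}$--move. We slide all segments to the end, or to the beginning, of their strands.

2. Since $f(bb')$ is obtained from $f(b)$ by inserting $b'$, the first point gives additivity, and clearly $f(\G_{q+1}P_J)\subset G_{q+1}$. Let $f'$ be obtained from $f$ by transposing two consecutive segments $s<t$. Insert $b$ and $\ov b=b^{-1}$ in the trivial diagram, using the order $\ov s,t,\ov t,s$ in place of $s,t$, and $j,\ov j$ in place of every other $j$. Then $b$ has pattern $f'$ and $\ov b$ has pattern $f$. The result is slice by Lemma~\ref{mirror}, so $f'(b)f(b)^{-1}\in G_{q+1}$.

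3. Put end to end, in some order, the strands in each fiber of $g$. This operation respects $v_{q+1}$--concordance. It turns a product of elements $f(b)$ into a diagram made of insertions of the same braids, so the claim follows from the first two points.
\end{proof}

Let $\tau$ be a tree with vertex set $J$ and with $q$ oriented edges. An edge $e$ from $i$ to $j$ gives a generator $r_e:=r_{ij}$. A \emph{tree monomial} on $\tau$ is a Lie monomial in which each $r_e$ occurs exactly once, and $\fm(\tau)\subset\fp_q(J)$ denotes the span of these monomials. By~(\ref{eqcybe}), monomials involving disjoint sets of vertices commute.

\begin{prop}\label{trees}
The group $\fG_q(I)$ is generated by the elements $f_*y$, where $y$ is a tree monomial.
\end{prop}

\begin{proof}
We argue by induction on $q$, for all $I$ at once, the case $q=1$ being clear. Since $\fp_q(J)$ is spanned by brackets $[y,r_{ij}]$, Lemma~\ref{calc} reduces us to the element $\mathrm{id}_*[y,r_{ij}]$ of $\fG_q(J)$. This is the commutator of $\mathrm{id}_*y$ with $\sigma_{ij}$. As the series is central, taking the commutator with $\sigma_{ij}$ defines a homomorphism $\fG_{q-1}(J)\to\fG_q(J)$. By the induction hypothesis, it is enough to evaluate it on $g(b)$, where $b$ represents a tree monomial $y'$.

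We pass from $g(b)\sigma_{ij}$ to $\sigma_{ij}g(b)$ by sliding the two ends of the arrow across the segments of $b$. By the exchange rule and Lemma~\ref{calc}, the commutator is
$$\sum_{g(s)=i}g_*[y',r_{s\circ}]+\sum_{g(s)=j}g_*[y',r_{\circ s}].$$
Here $\circ$ is a new vertex, which $g$ sends to $j$ in the first sum and to $i$ in the second. All these brackets are tree monomials.
\end{proof}

Choose a root $v$ in $\tau$, and order the children of every other vertex. If the edge $e$ joins a vertex $w$ to its parent, and $e_1,\ldots,e_m$ join $w$ to its children, we define recursively the \emph{branch}
$$\beta_e:=[\ldots[[r_e,\beta_{e_1}],\beta_{e_2}],\ldots,\beta_{e_m}].$$
A \emph{monomial rooted at $v$} is a Lie monomial in the branches of the edges at $v$, each occurring once, for some choice of the orders.

\begin{lem}\label{root}
For every vertex $v$, the monomials rooted at $v$ span $\fm(\tau)$.
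\end{lem}

\begin{proof}
By the Jacobi identity, $\fm(\tau)$ is spanned by brackets $[\ldots[r_{e_1},r_{e_2}],\ldots,r_{e_q}]$ in which $e_1$ contains $v$. Such a bracket vanishes unless each $e_k$ touches the subtree formed by the previous edges. We check that it is then a rooted monomial, adding one edge at a time. If $e_k$ is attached at $v$, we simply add a branch. Suppose that it is attached at $w\neq v$, and let $e$ join $w$ to its parent. Then $r_{e_k}$ commutes with all previous generators outside $\beta_e$. By the Leibniz rule, the effect is to replace $\beta_e$ by $[\beta_e,r_{e_k}]$, that is, to give $w$ a new last child.
\end{proof}

A vertex is \emph{mixed} if it is neither a source nor a sink. A tree is \emph{alternating} if it has no mixed vertex.

\begin{lem}\label{alt}
Every tree monomial is an integral combination of monomials on alternating trees with the same vertex set.
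\end{lem}

\begin{proof}
Let $v$ be a mixed vertex. It suffices to lower the valence of $v$ without making any other vertex mixed, since a leaf is not mixed. By Lemma~\ref{root} and the Jacobi identity, we may start from a monomial $[\ldots[\beta_1,\beta_2],\ldots,\beta_k]$ in branches at $v$. Let $\beta_j$ be the first branch whose edge at $v$ is directed differently from that of $\beta_1$. Distributing the bracket with $\beta_j$ over $\beta_1,\ldots,\beta_{j-1}$, we obtain monomials which each contain a bracket $\pm[\beta,\beta']$, where $\beta$ enters $v$ and $\beta'$ leaves it.

Write $\beta=\theta(r_{wv})$ and $\beta'=\theta'(r_{vw'})$, where $\theta$ and $\theta'$ are successive brackets with monomials not involving $v$. The two branches have only $v$ in common, so~(\ref{eqcybe}) gives
$$[\beta,\beta']=\theta\theta'([r_{wv},r_{vw'}])=-\theta\theta'([r_{wv},r_{ww'}])-\theta\theta'([r_{ww'},r_{vw'}]).$$
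Both terms on the right are tree monomials in which $v$ is a leaf. The only new edge leaves $w$, which already had an outgoing edge, and enters $w'$, which already had an incoming one.
\end{proof}

Let $\fL_\ZZ^\eps\subset\fL^\eps$ be the free Lie ring on $B^\eps$. Let $i\in I$, and let $x=\Lambda(a_1,\ldots,a_k)$ be a Lie monomial of degree $q$ in elements $a_1,\ldots,a_k$ of $B^\eps$, listed with repetitions. Join the roots of the $a_j$ to a new root, with label $i$ and sign $-\eps$, and orient every edge from $-$ to $+$. We get an alternating rooted tree, whose labels define a map $f$ to $I$. The planar trees $a_j$ define branches $\beta_j$, and we set
$$t_i(x):=f_*\Lambda(\beta_1,\ldots,\beta_k)\in\fG_q.$$

\begin{lem}\label{square}
The map $t_i$ extends additively to the degree $q$ part of $\fL_\ZZ^\eps$.
\end{lem}

\begin{proof}
The antisymmetry and Jacobi relations are respected, since they hold in $\fp(J)$. Modulo these relations, $[x,x]$ is additive in $x$ and is central. So it only remains to prove that $t_i([x,x])=0$ for a monomial $x$.

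Let $b$ be a braid representing the tree monomial of $x$. Insert $b$ and $\ov b$ in the trivial diagram according to the labels, each segment of $b$ being immediately followed by its copy. Form a second diagram by exchanging the root segment with its copy. Both diagrams are slice by Lemma~\ref{mirror}. By the exchange rule they differ by the insertion of a commutator, whose class is $-t_i([x,x])$. This class vanishes by Lemma~\ref{calc}.
\end{proof}

\subsection{Classification up to $v_q$--concordance}\label{Sec23}

The longest paths of a tree all have the same middle, which is a vertex or an edge. The \emph{center} of an oriented tree is this vertex, or the source of this edge. It is fixed by all automorphisms.

The space $\fL_q^I$ is a direct sum of pieces, indexed by a label $i$, a sign $\eps$, and the multiset of elements of $B^\eps$ occurring in the monomials. As above, each piece determines an alternating rooted tree. We call the piece \emph{central} if the root is the center. Let $\pi$ be the projection onto the sum of the central pieces, and let $\N_q$ be the lattice spanned by the monomials in these pieces. The maps $t_i$ define a homomorphism $t:\N_q\to\fG_q$.

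\begin{prop}\label{iso}
For $q\geq2$, the map $t$ is an isomorphism, with inverse $\pi\mu$.
\end{prop}

\begin{proof}
Proposition~\ref{trees}, Lemma~\ref{alt}, and Lemma~\ref{root} applied at the center show that $t$ is onto. We must prove that $\pi\mu t$ is the identity.

Let $\tau$ be an alternating tree with vertex set $J$, and $y=\Lambda(\beta_1,\ldots,\beta_k)$ a monomial rooted at a vertex $v$. Give the sign $-$ to sources and $+$ to sinks, and label each vertex by itself. Each branch $\beta_j$ then defines a planar tree $a_j$, which is a generator of $\fL(J)$. We claim that
\begin{equation}\label{eqmu}
\mu(y)_v=\Lambda(a_1,\ldots,a_k).
\end{equation}
We use Lemma~\ref{braid} and induction on the number of edges. Note that $\mu(y')_s=0$, and hence $\partial_{\mu(y')}z_s=0$, when a monomial $y'$ does not involve $s$.

If $k\geq2$, write $y=[y',y'']$, where $y'$ and $y''$ share only $v$. By induction, $\mu(y')_v$ involves only the $z_s$ with $s\neq v$ a vertex of $y'$, so it is killed by $\partial_{\mu(y'')}$. The same holds with the roles exchanged. Therefore $\mu(y)_v=[\mu(y')_v,\mu(y'')_v]$.

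If $k=1$, then $y=[\ldots[r_e,\beta'_1],\ldots,\beta'_m]$, where $e$ joins $v$ to a vertex $w$ of sign $\eps$. We have $\mu(r_e)_v=z_w^\eps$, and $\mu(\beta'_j)_w=a'_j$ by induction. Bracketing with $\beta'_j$ acts on the component at $v$ by $-\partial_{\mu(\beta'_j)}$. This derivation sends $z_w$ to $[a'_j,z_w]$ and kills $a'_1,\ldots,a'_{j-1}$. Hence $\mu(y)_v=[a'_1,[\ldots[a'_m,z_w]\ldots]]^\eps$, which is $a_1$ by~(\ref{eqbranch}). This proves~(\ref{eqmu}).

Now let $f:J\to I$, and let $b$ represent $y$. In the universal coloring of $f(b)$, the segment $s$ starts with a color congruent to $e^{z_{f(s)}}$ modulo $D_2$. The corrections $k_i$ vanish, because $b\in\G_2P_J$. Therefore
$$\mu(f_*y)_i=\sum_{f(s)=i}f(\mu(y)_s),$$
where $f$ also denotes the relabeling map $\fL(J)\to\fL(I)$. By Lemma~\ref{root} and~(\ref{eqmu}), both applied at $s$, the term indexed by $s$ lies in pieces whose rooted tree is $(\tau,s)$. So $\pi$ kills every term but the one at the center. If $f_*y=t(x)$ for a monomial $x\in\N_q$, this remaining term is $x$ by~(\ref{eqmu}).
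\end{proof}

\begin{theo}\label{rank}
For all $q\geq1$, the group $\fG_q$ is free abelian of rank $\rho_q$, and $\mu$ is injective on it.
\end{theo}

\begin{proof}
The group $\fG_1$ is generated by single arrows. Those with both ends on the same strand vanish by a first Reidemeister move, and the $n(n-1)$ others are independent by~(\ref{eqlk}). For $q\geq2$, only the rank of $\N_q$ remains to be computed.

Let $C_k=\frac1{k+1}\binom{2k}k$. The set $B^\eps$ has $n^kC_{k-1}$ elements of degree $k$. Its generating series $B(t)$ satisfies
$$-\log(1-B(t))=\sum_{k\geq1}\frac1{2k}\binom{2k}k(nt)^k.$$
By the Poincar\'e--Birkhoff--Witt theorem, $1-B(t)=\prod_k(1-t^k)^{\dim\fL^\eps_k}$. M\"obius inversion then gives
$$\dim\fL_q^I=\frac nq\sum_{d\mid q}\mathrm{M}(q/d)\binom{2d}dn^d.$$
In a piece which is not central, with label $i$ and sign $\eps$, the center lies in one of the planar trees $a$ attached to the root. This tree occurs only once, since the center is fixed by automorphisms. The piece therefore has a basis made of the brackets $[\ldots[a,a_1],\ldots,a_m]$, where $(a_1,\ldots,a_m)$ runs over the distinct orderings of the other trees. To this bracket we associate the pair formed by $a$ and $\gp{i;a_1,\ldots,a_m}^{-\eps}$, an element of $B^+\times B^-$ of total degree $q+1$. This is a bijection: such a pair gives a tree by joining the two roots, and the root of the piece is the end of the new edge which is farther from the center. The pieces which are not central thus have total dimension $n^{q+1}\sum_{k=1}^qC_{k-1}C_{q-k}=n^{q+1}C_q$.
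\end{proof}

Together with Lemma~\ref{calc}, this proves Theorem~\ref{T2}.

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{ft} gives $1\Rightarrow3$, and Propositions~\ref{inv} and~\ref{poly} give $3\Rightarrow2$. Suppose that the longitudes of $T$ and $T'$ agree modulo $D_q$. By~(\ref{eqprod}), those of $T^{-1}T'$ lie in $D_q$. If $T^{-1}T'\in G_k$ with $k<q$, its image by $\mu$ is therefore zero, and $T^{-1}T'\in G_{k+1}$ by Theorem~\ref{rank}. By induction, $T^{-1}T'\in G_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\F_k\subset\ZZ G$ be spanned by the alternating sums of order $k$, so that the universal concordance invariant of degree $<q$ takes its values in $\ZZ G/\F_q$. We have $\F_k\F_l\subset\F_{k+l}$, and $g-1\in\F_k$ for $g\in G_k$ by Lemma~\ref{ft}.

Lift bases of $\fG_1,\ldots,\fG_{q-1}$, in this order, to elements $g_1,\ldots,g_N$ of $G$. Give $g_j$ the weight $q_j$ if it comes from $\fG_{q_j}$. For a multi-index $\alpha$, set $M_\alpha:=\prod_j(g_j-1)^{\alpha_j}$, of weight $\sum\alpha_jq_j$ and length $|\alpha|=\sum\alpha_j$. Every element of $G$ is congruent modulo $G_q$ to some $g_1^{m_1}\cdots g_N^{m_N}$. By the binomial expansion, the $M_\alpha$ of weight $<q$ span $\ZZ G/\F_q$.

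By Theorem~\ref{rank}, there is a rational linear combination $\phi_j$ of invariants of length $q_j+1$ such that $\phi_j(g_l)=\delta_{jl}$ whenever $q_l=q_j$. Let $\phi^\gamma:=\prod_j\phi_j^{\gamma_j}$. It vanishes on $\F_q$ if $\gamma$ has weight $<q$, by Proposition~\ref{poly}.

We evaluate $\phi^\gamma$ on $M_\alpha$. The Leibniz rule for finite differences gives a sum over the ways of assigning, to each of the $|\gamma|$ factors $\phi_j$, a subset $S$ of the $|\alpha|$ factors of $M_\alpha$, in such a way that these subsets cover all factors. The corresponding term is the product of the values $\phi_j\big(\prod_S(g_l-1)\big)$. Such a value vanishes if $S$ is empty or has weight $>q_j$. Hence $\phi^\gamma(M_\alpha)=0$ if $\alpha$ has greater weight than $\gamma$. If the weights are equal, the subsets in a nonzero term form a partition. The result is then zero if $|\alpha|<|\gamma|$, and it is $\delta_{\alpha\gamma}\prod\alpha_j!$ if $|\alpha|=|\gamma|$.

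The matrix $(\phi^\gamma(M_\alpha))$, for weights $<q$, is thus triangular with nonzero diagonal. So the $M_\alpha$ form a basis of $\ZZ G/\F_q$, and the $\phi^\gamma$ form a basis of the rational invariants of degree $<q$. Counting multi-indices gives the rank.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
The ordinary Milnor invariants are specializations of the two-sided ones, which gives one implication. Conversely, apply Lemma~\ref{planar} to the universal coloring in $D/D_q$ of a classical string link, marking the leftmost region. The labels and the Wirtinger colors $m_i$ at the bottom do not depend on the string link. Since $D/D_q$ is nilpotent of class $<q$, the images $\lambda_i$ of the ordinary longitudes are determined by the $m_i$ and by the ordinary Milnor invariants of length $\leq q$. So are the Wirtinger colors and the labels at the top. Finally $\ell_i=u_0^{-1}\lambda_iu_1$, where $u_0$ and $u_1$ are the labels on the left of the ends of the $i^{th}$ strand. We conclude by Theorem~\ref{T1}.
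\end{proof}

\paragraph{Remark:}
In particular, classical long knots lie in every $G_q$. The Arf invariant therefore does not extend to a finite type concordance invariant of long virtual knots. Moreover, since the classical concordance group embeds in $G$ by~\cite{BN}, the intersection of the $G_q$ is not trivial.

\section{Virtual links and slice obstructions}\label{Sec3}

We now pass to closed links. We characterize the $v_q$--concordance class of the unlink, show that it contains all almost classical knots, and compare the resulting obstructions to those of~\cite{Chr}.

\begin{proof}[Proof of Corollary~\ref{C2}]
If the invariants of length $\leq q$ of $T$ vanish, then $T\in G_q$ by Theorem~\ref{T1}, and we close up the moves. Conversely, suppose that the closure of $T$ is $v_q$--concordant to the unlink. Start from the trivial string link, create $n$ circles by births, and turn them into the closure of $T$ by the given moves. Then join the $i^{th}$ strand to the $i^{th}$ circle by a saddle, at the point where $T$ was closed. The last frame is $T$ and the trace consists of $n$ disks, so Proposition~\ref{inv} applies.
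\end{proof}

A virtual knot is \emph{almost classical} if it has a null-homologous representative in a thickened surface. Equivalently~\cite{BGHNW}, it has a diagram whose arcs can be numbered by integers so that at each arrow, in the notation of Definition~\ref{col}, the arcs $x$ and $y'$ have some number $k$ and the arcs $x'$ and $y$ have the number $k+1$.

\begin{prop}\label{ac}
An almost classical knot is $v_q$--concordant to the unknot for every $q$.
\end{prop}

\begin{proof}
Cut a numbered diagram open along an arc, which we may assume has number $0$. The map $\psi(x):=x_-x_+=x^{x_+}$ is a bijection of $D$. Give the color $x_k:=\psi^k(e^z)$ to the arcs numbered $k$, where $z=z_1$. The rule~(\ref{eqcol}) holds, so this is the universal coloring. Define $g_k$ for $k\in\ZZ$ by $g_0=1$ and $g_{k+1}=g_k(x_k)_+$, so that $x_k=(e^z)^{g_k}$. A passage from number $k$ to number $k+1$ has weight $(x_k)_+$ or $x_k^{-1}(x_k)_+$, and a passage in the other direction has the inverse of one of these weights. By induction, the holonomy from the initial point to an arc numbered $k$ lies in $\gp{e^z}g_k$. The longitude is thus a power of $e^z$, and it is trivial by~(\ref{eqlk}). We conclude by Corollary~\ref{C2}.
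\end{proof}

The following example proves Corollary~\ref{C3}.

\paragraph{Example:}
On the strands $0,\ldots,9$, consider the braids
$$\beta:=\big[[\sigma_{01},\sigma_{21}],[\sigma_{31},[\sigma_{41},\sigma_{45}]]\big],\qquad b:=\big[[\beta,\sigma_{06}],[\sigma_{07},[\sigma_{08},\sigma_{98}]]\big].$$
Let $T$ be the long knot obtained by putting the ten strands of $b$ end to end, and let $K$ be its closure.

The class of $b$ in $\fp_9$ is a monomial on an alternating tree. The longest path of this tree is $5,4,1,0,8,9$, so its center is the vertex $0$. Omitting the unique label, set $a_1^\eps:=\gp{\,}^\eps$ and $a_2^\eps:=\gp{a_1^{-\eps}}^\eps$. Expanding $\beta$ in branches, we find that the class of $T$ in $\fG_9$ is the image by $t$ of
$$\big[[x,a_1^+],[a_1^+,a_2^+]\big],\qquad\text{where }x=\gp{a_1^-,a_1^-,a_2^-}^+-\gp{a_1^-,a_2^-,a_1^-}^+.$$
This element is nonzero in the free Lie ring on $B^+$. By Proposition~\ref{iso}, $T$ has a nonzero invariant of length $10$. By Corollary~\ref{C2} and Proposition~\ref{ac}, $K$ is not concordant to an almost classical knot.

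Now consider the colorings~(\ref{eqext}), by conjugates of $m$. Every tail has weight $\omega^{\mp1}$, according to its sign. Suppose that four braid words have only tails on some strand $s$, and that no two of them share another strand. The commutator $c$ of the first two has trivial holonomy along $s$, and so has the commutator $c'$ of the last two. Since neither changes the color of $s$, the products $cc'$ and $c'c$ have the same holonomies. All holonomies of $[c,c']$ are therefore trivial, whatever the initial colors.

This applies to $b$, with $s=0$. So the extended longitude of $T$ is trivial, and all extended Milnor invariants of $K$ vanish. The mirror image of $K$ is obtained by replacing each $\sigma_{ij}$ with $\sigma_{ji}^{-1}$. The argument then applies to the image of $\beta$, with $s=1$. Braids with trivial holonomies form a normal subgroup, and $b$ lies in the normal closure of $\beta$. Hence the extended Milnor invariants of the mirror image vanish as well.

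\begin{thebibliography}{99}

\bibitem{AMY} B. Audoux, J-B. Meilhan and A. Yasuhara, \emph{Combinatorial link concordance using cut-diagrams}, arXiv:2603.26366.

\bibitem{BDV} D. Bar-Natan, Z. Dancso and R. van der Veen, \emph{Over then under tangles}, J. Knot Theory Ramifications 32 (2023).

\bibitem{BEER} L. Bartholdi, B. Enriquez, P. Etingof and E. Rains, \emph{Groups and Lie algebras corresponding to the Yang--Baxter equations}, J. Algebra 305 (2006).

\bibitem{Ber} G. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978).

\bibitem{BGHNW} H. Boden, R. Gaudreau, E. Harper, A. Nicas and L. White, \emph{Virtual knot groups and almost classical knots}, Fund. Math. 238 (2017).

\bibitem{BN} H. Boden and M. Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications 11 (2002).

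\bibitem{Chr} M. Chrisman, \emph{Milnor's concordance invariants for knots on surfaces}, Algebr. Geom. Topol. 22 (2022), arXiv:2002.01505.

\bibitem{Col} B. Colombari, \emph{A diagrammatical characterization of Milnor invariants}, arXiv preprint (2022).

\bibitem{CST} J. Conant, R. Schneiderman and P. Teichner, \emph{Clasper concordance, Whitney towers and repeating Milnor invariants}, arXiv:2005.05381.

\bibitem{Enr} B. Enriquez, \emph{Quantization of Lie bialgebras and shuffle algebras of Lie algebras}, Selecta Math. 7 (2001).

\bibitem{GPV} M. Goussarov, M. Polyak and O. Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology 39 (2000).

\bibitem{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology 39 (2000).

\bibitem{KR} R. Kashaev and N. Reshetikhin, \emph{Invariants of tangles with flat connections in their complements}, Proc. Sympos. Pure Math. 73 (2005).

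\bibitem{LYZ} J-H. Lu, M. Yan and Y-C. Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. 104 (2000).

\bibitem{MY} J-B. Meilhan and A. Yasuhara, \emph{Arrow calculus for welded and classical links}, Algebr. Geom. Topol. 19 (2019).

\bibitem{Mil} J. Milnor, \emph{Isotopy of links}, in Algebraic geometry and topology, Princeton Univ. Press (1957).

\bibitem{Orr} K. Orr, \emph{Homotopy invariants of links}, Invent. Math. 95 (1989).

\bibitem{Sta} T. Stanford, \emph{Vassiliev invariants and knots modulo pure braid subgroups}, arXiv:math/9805092.

\bibitem{Tur} V. Turaev, \emph{Cobordism of knots on surfaces}, J. Topol. 1 (2008).

\bibitem{TurW} V. Turaev, \emph{Cobordisms of words}, Commun. Contemp. Math. 10 (2008).

\bibitem{WX} A. Weinstein and P. Xu, \emph{Classical solutions of the quantum Yang--Baxter equation}, Comm. Math. Phys. 148 (1992).

\end{thebibliography}

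\end{document}
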